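# Keyboards and the Chomsky Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keyboards, introduced by Géran, Laboureix, Mascle and Richard, generate words with no states and no access to the text. We show that they have the power of classical machines once each letter is replaced by a fixed binary word. In this sense, keyboards without arrows give exactly the regular languages, and keyboards without the right arrow exactly the context-free ones. Automatic keyboards without backspace, in which every key writes, give exactly the growing context-sensitive languages. Keys that only move the cursor raise this to all of nondeterministic linear time, and four keys suffice for an NP-complete language. We also classify the universality problem for all twelve keyboard classes: it is polynomial for three, PSPACE-complete for one and undecidable for eight. Finally, we prove a mixing theorem for arbitrary keyboards, which shows that $a^*+b^*$ is not a keyboard language. Two conjectures of Géran et al. follow.

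**Keywords:** formal languages, keyboards, inverse morphisms, universality

## 1 Introduction

We study what can be typed blindly. A key is a fixed sequence of letters, backspaces and arrows, and a keyboard is a finite set of keys, any of which may be pressed at any time. Géran, Laboureix, Mascle and Richard [9] defined twelve classes of keyboards and observed that their languages sit oddly in the Chomsky hierarchy. They conjectured that letters and arrows can generate a language that is not context-free, and that some regular language is generated by no keyboard. They gave upper bounds for membership and, in the absence of arrows, for universality.

The closest models are those that read and delete factors of a word. Clearing restarting automata [5] accept some languages that are not context-free. General jumping finite automata accept NP-complete languages [8], and their universality problem is undecidable [16]. The former test contexts and the latter have states, whereas a keyboard does neither.

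Our main result is that these missing abilities can be recovered through a letter-by-letter encoding of the target word. The keyboard classes then line up with classical families. Related constructions settle universality over every alphabet with at least two letters.

| Keyboards | Languages encoded | Universality |
|---|---|---|
| MK | regular and closed under concatenation | in P (known [9]) |
| EK, BK | regular | in P |
| BEK | regular | PSPACE-complete |
| LK, LEK, BLK, BLEK | context-free | undecidable |
| AK, EAK | between $\mathrm{NTIME}(n)$ and $\mathrm{NTIME}(n\log^{O(1)}n)$ | undecidable |
| BAK, BEAK | not characterised here | undecidable |

Inside AK, the keyboards whose keys all write give exactly the growing context-sensitive languages. The encoding is necessary: we prove that no keyboard generates the union of two infinite languages over disjoint alphabets. Both conjectures above are therefore true.

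Several ingredients have precedents. Storing a state as an offset in a block is classical in morphic characterisations of regular languages [6, 14]. Listing all possible choices in the image of a letter is Greibach's idea [11]. Černo and Mráz coded auxiliary symbols by modifying input letters [5]. Our four-key example rests on a hardness theorem of Amarilli and Paperman [1].

Sections 2 and 3 fix notation and recall the model. Section 4 states the mixing theorem, and Section 5 explains how keys simulate tests. The classes are characterised in Section 6 and compared with classical families in Section 7. Section 8 treats membership and universality. The proofs are gathered in the appendices.

## 2 Preliminaries

We write $\tilde w$ for the mirror of $w$, and $|w|_B$ for the number of its letters that belong to a set $B$. A *subword* is a subsequence. A *prefix code* is a set of words none of which is a prefix of another. Time classes refer to multitape Turing machines.

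A *controlled growing grammar* consists of:

- an alphabet $\Gamma$ with positive integer weights $\omega$, extended additively to words;
- a start symbol $S\in\Gamma$ and a terminal alphabet $\Sigma\subseteq\Gamma$;
- a finite set of states, with an initial state $q_0$;
- finitely many rules $(p,\alpha,\beta,q)$, with $\alpha,\beta\in\Gamma^+$ and $\omega(\alpha)<\omega(\beta)$.

Such a rule rewrites $(p,u\alpha v)$ into $(q,u\beta v)$. The language of the grammar is the set of $w\in\Sigma^+$ such that some $(q,w)$ is derivable from $(q_0,S)$.

We use the following results.

- **(F1)** A context-free language $L\subseteq\Sigma^+$ effectively has a grammar in Greibach normal form: its rules are $X\to a\gamma$, with $a\in\Sigma$ and $\gamma$ a word of nonterminals. Whether $L=\Sigma^+$ is undecidable [13]. Universality of nondeterministic finite automata (NFA) over two or more letters is PSPACE-complete [15].
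- **(F2)** The one-state grammars above generate exactly the $\varepsilon$-free *growing context-sensitive* languages. These are closed under non-erasing morphisms, inverse morphisms and intersection with regular languages [3]. Hence, up to the empty word, they are closed under erasing markers that occur a bounded number of times [13]. They belong to P [7].
- **(F3)** $\mathrm{NTIME}(n)$ consists of the images, under letter-to-letter morphisms, of intersections of three context-free languages [2]. It contains a language of which each of its $\varepsilon$-free members is an inverse image under a non-erasing morphism [11].
- **(F4)** Nondeterministic time $n\log^{O(1)}n$ is the same for random access machines and for Turing machines [12].
- **(F5)** It is NP-hard to decide whether given words $u_1,\dots,u_k\in\{a,b\}^*$ have an interleaving in $(ab)^*$ [1].

## 3 Definitions

We recall the model of [9]. A *configuration* over an alphabet $A$ is a pair of words $c=\langle u|v\rangle$. Its *text* is $uv$, its *size* is $|c|=|uv|$, and its *cursor position* is $|u|$. The atomic operations are the letters $a\in A$, the backspace and the two arrows:

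$$\langle u|v\rangle\cdot a=\langle ua|v\rangle,\qquad \langle ua|v\rangle\cdot{\leftarrow}=\langle u|v\rangle,$$
$$\langle ua|v\rangle\cdot ◀=\langle u|av\rangle,\qquad \langle u|av\rangle\cdot ▶=\langle ua|v\rangle.$$

If the required letter is missing, the operation *fails* and changes nothing.

**Definition 3.1 (Keyboard).** A *key* is a finite, possibly empty, sequence of operations. It is *silent* if it contains only arrows. A *keyboard* is a pair $K=(T,F)$ of finite sets of *transient* and *final* keys. Its language $\mathcal L(K)$ consists of the texts of $\langle\varepsilon|\varepsilon\rangle\cdot\tau$ for $\tau\in T^*F$. If $T=F$, the keyboard is *automatic* and is identified with $T$. The maximal length of a key is written $\|K\|$.

The class MK consists of the automatic keyboards that use only letters. In the other class names, B allows the backspace, L allows $◀$, A allows both arrows, and E allows $T\ne F$. Two sequences of operations are *equivalent* if they have the same action.

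Three results of [9] are needed.

- **(K1)** A key without arrows is equivalent to some ${\leftarrow}^r w$ with $w\in A^*$. An NFA for the language of a BEK keyboard can be built in polynomial time.
- **(K2)** BLEK languages are context-free.
- **(K3)** If a sequence of operations runs without failure from two configurations, then the letters that it writes and does not later erase are the same in both runs.

**Definition 3.2 (Encoding).** A keyboard $K$ *encodes* a language $L\subseteq\Sigma^+$ if there is a non-erasing morphism $h:\Sigma^*\to A^*$ such that, for all $w\in\Sigma^+$,
$$w\in L\iff h(w)\in\mathcal L(K).$$

Statements about encoded languages always concern languages without the empty word.

## 4 General properties

We start with a restriction that applies to every keyboard, whatever its operations.

**Theorem 4.1 (Mixing).** *Let $L\subseteq A^*$ be a keyboard language and let $A=A_1\sqcup A_2$. If $|w|_{A_1}$ and $|w|_{A_2}$ are both unbounded on $L$, then so is $\min(|w|_{A_1},|w|_{A_2})$.*

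One would like to type many letters of $A_1$ and then replay the keys that type many letters of $A_2$. This may not work, because failures at the edges make the result of a key depend on the length of the text. The difficult case is a cursor that travels between the two edges. There we use the fact that keys act monotonically on lengths. If the theorem were false, lengths would come in two alternating kinds, and a suitable key sequence would fit all the alternations of an interval into a subinterval that has fewer.

## 5 Key behaviour

A key cannot test the text, but it can act so that a wrong guess leaves a permanent defect. If the target word has no defect, every guess was right. We use this principle in two ways.

First, consider keys made of letters and $◀$. In a configuration $\langle u|v\rangle$, call $\tilde v$ the *output* and $\tilde u$ the *stack*, read from the top. The mirror of the text is the output followed by the stack.

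For $p\in(A\cup\{\square\})^*$ and $x\in A^*$, define the key $[p,x]$ as follows: replace each letter $a$ of $p$ by $a◀$, replace each *hole* $\square$ by $◀$, and append $\tilde x$. This key prints $p$ at the end of the output, filling each hole with a letter popped from the stack. A hole is dropped if the stack is empty. The key then puts $x$ in front of the stack.

Given symbols $X_1,\dots,X_m$, define a morphism $\mu$ and *blocks* $B_i$, for $i\ge1$, by
$$\mu(X_j)=10^j1,\qquad B_i=0^i1\,\mu(X_1\cdots X_m)\,11.$$
Let $B_{i,j}$ be $B_i$ with each letter of $\mu(X_j)$ replaced by a hole.

**Lemma 5.1 (Stack test).** *Suppose that the stack is empty, or begins with $0$ or with some $\mu(X_l)$. If the word printed for $B_{i,j}$ is a prefix of a word beginning with $B_{i'}$, then $i=i'$, the word popped is $\mu(X_j)$, and the word printed is $B_i$.*

With both arrows we can simulate rewriting, although nothing is ever erased. Each symbol is coded by a label followed by long padding. To replace $\alpha$ by a heavier word $\beta$, a key inserts letters so that the old code of $\alpha$ becomes part of the padding of $\beta$.

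**Lemma 5.2 (Rewriting).** *Fix a controlled growing grammar and an integer $g\ge2$. There is an injective morphism $h:\Gamma^*\to\{0,1\}^*$, with each $|h(X)|$ a multiple of $g$ greater than $g$, for which the following keys without backspace exist.*

1. *A key $\iota$ that maps $\langle\varepsilon|\varepsilon\rangle$ to $\langle h(S)|\varepsilon\rangle$. From any other configuration, it produces a text outside $h(\Gamma^*)$.*
2. *For each rule $(p,\alpha,\beta,q)$, a key $\kappa_{\alpha,\beta}$ with the following property. The text of $c\cdot\kappa_{\alpha,\beta}$ is in $h(\Gamma^*)$ if and only if, for some $u,v\in\Gamma^*$, the configuration $c$ has text $h(u\alpha v)$ and cursor position $|h(u)|+g$. In that case $c\cdot\kappa_{\alpha,\beta}=\langle h(u\beta)|h(v)\rangle$.*

## 6 Characterisation of the classes

All keyboards constructed for this section use the alphabet $\{0,1\}$.

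### 6.1 Keyboards without arrows

Here a state is recorded by the place where the text stops inside the code of a letter.

**Theorem 6.1.** *Each of EK, BK and BEK encodes exactly the regular languages. MK encodes exactly the regular languages $L$ with $L=L^+$.*

### 6.2 Keyboards without the right arrow

Lemma 5.1 lets a keyboard follow a leftmost derivation. This gives a converse to (K2).

**Theorem 6.2.** *Each of LK, LEK, BLK and BLEK encodes exactly the context-free languages.*

### 6.3 Keyboards without backspace

The silent keys $◀^g$ and $▶^g$ carry the cursor across the text while keeping its position modulo $g$. This residue can serve as a state.

**Lemma 6.3.** *The language of every controlled growing grammar is encoded by an AK keyboard.*

If silent keys are forbidden, or if the cursor can move freely, we obtain exactly the one-state grammars.

**Theorem 6.4.** *For $L\subseteq\Sigma^+$, the following are equivalent.*

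1. *$L$ is growing context-sensitive.*
2. *$L$ is encoded by an AK keyboard without silent keys.*
3. *$L$ is encoded by an AK keyboard containing the keys $◀$ and $▶$.*

In general, we determine the power of these keyboards up to a polylogarithmic factor in running time.

**Theorem 6.5.** *There is a single AK keyboard that encodes every language of $\mathrm{NTIME}(n)$. Every language encoded by an EAK keyboard is in $\mathrm{NTIME}(n\log^{O(1)}n)$.*

## 7 Comparison with the classical families

We return to keyboard languages themselves, without encoding. The next two statements prove the conjectures of [9] recalled in the introduction.

**Corollary 7.1.** *No family of decidable languages closed under morphisms and inverse morphisms contains all AK languages. In particular, some AK language is not context-free.*

**Corollary 7.2.** *The union of two infinite languages over disjoint alphabets is never a keyboard language. In particular, the regular language $a^*+b^*$ is not in BEAK.*

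## 8 Complexity results

Membership for EAK is in NP [9]. This bound is attained by one small keyboard.

**Theorem 8.1.** *The language of the keyboard $\{◀◀,\ ▶▶,\ aacc◀,\ ◀bbcc\}$ is NP-complete.*

The double arrows matter. If we delete them, or replace them by $◀$ and $▶$, the language is in P by Theorem 6.4 and (F2).

Universality asks whether $\mathcal L(K)=A^*$. The bounds in [9] are P for MK, coNP for BK, and PSPACE for EK and BEK.

**Theorem 8.2.** *Fix an alphabet $A$ with at least two letters. Universality is:*

1. *in P for MK, EK and BK;*
2. *PSPACE-complete for BEK;*
3. *undecidable for LK, and hence for all eight classes with an arrow.*

Part 3 needs more than Theorem 6.2. The keyboard must also type every word that is not a valid code, and the keys added for that purpose must not help it to type valid codes. Since $A^*$ is an MK language, equivalence and inclusion are also undecidable for these eight classes.

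## 9 Conclusion

A keyboard cannot commit to one of two disjoint alphabets. Yet on suitably coded words it can run a pushdown automaton with one arrow, and a nondeterministic linear-time machine with two. One arrow is also exactly what makes universality undecidable.

**Future work.** The polylogarithmic gap in Theorem 6.5 remains. The keyboard $\{a▶▶,\,b◀◀\}$, proposed in [9] as a candidate for a non-context-free language, has a growing context-sensitive language by Theorem 6.4. We have not decided whether that language is context-free. We also do not know whether one can decide if a given regular language is a keyboard language.

## A Proofs of general properties

### Proof of Theorem 4.1

Suppose that $K=(T,F)$ is a counterexample, and let $N=\|K\|\ge1$. Call a configuration *reachable* if it is $\langle\varepsilon|\varepsilon\rangle\cdot\tau$ for some $\tau\in T^*$.

The words of $L$ are exactly the texts obtained by applying a final key to a reachable configuration, and a key changes each letter count by at most $N$. So both counts are unbounded on reachable configurations. Moreover, their minimum is at most some constant $C$ on all configurations met along sequences of transient keys, including in the middle of a key.

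Put $H=2C+2$, and call a configuration *large* if its size is at least $H$. A large configuration met in this way has a *colour*: the unique $i$ such that it has more than $C$ letters from $A_i$. It has at least $C+2$ such letters, so an operation between two large configurations preserves the colour. We say that $\tau$ *keeps $c$ large* if every configuration met while applying $\tau$ to $c$, operation by operation, is large.

The *shape* of $\langle u|v\rangle$ is $(x,y)=(|u|,|v|)$. Unless they fail, a letter, $\leftarrow$, $◀$ and $▶$ add to the shape the vectors $(1,0)$, $(-1,0)$, $(-1,1)$ and $(1,-1)$. For a key $t$, let $(d_x(t),d_y(t))$ be the sum of these vectors, and let $\delta(t)=d_x(t)+d_y(t)$. The key changes the size by $\delta(t)$ plus the number of failed backspaces.

**Lemma A.1.** *Operations are monotone for the componentwise order on shapes. Moreover, when $t\in T$ is applied at shape $(x,y)$, the following hold.*

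1. *If $y\ge N$, no $▶$ fails, and $x$ becomes at least $x+d_x(t)$.*
2. *If $x\ge N$, no $\leftarrow$ or $◀$ fails, and $y$ becomes $\max(y+d_y(t),e_t)$, where $e_t\in[0,N]$ depends only on $t$.*
3. *Let $x+y\ge3N$. If $d_x(t)>0$, then $x$ becomes at least $\min(x+1,N)$. If $d_y(t)>0$, then $y$ becomes at least $\min(y+1,N)$.*

*Proof.* Monotonicity, also noted in the French version of [9], is checked directly on the four operations. Each operation changes a coordinate by at most one, which gives the claims about failures.

For 1, a failed $\leftarrow$ or $◀$ only omits a decrement of $x$. For 2, the action on $y$ is a composition of the maps $y\mapsto y+1$ and $y\mapsto\max(y-1,0)$. For 3, suppose $d_x(t)>0$. Either $y\ge N$ and 1 applies, or $x>2N$ and $x$ stays above $N$. The claim about $y$ follows in the same way from 2. ∎

**Lemma A.2.** *Let $c,c'$ be large reachable configurations of different colours, with shapes $(x,y)$ and $(x',y')$. Let $\tau\in T^*$ keep both large. Then $|c\cdot\tau|-|c|\le2C(k+1)$ in each of these cases:*

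- *the shapes are equal, and $k=0$;*
- *no $▶$ fails in either run, and $k=|x-x'|$;*
- *no $\leftarrow$ or $◀$ fails in either run, and $k=|y-y'|$.*

*Proof.* Call an operation a *discrepancy* if it fails in exactly one run. In the first case there is none. In the second case each discrepancy lowers $|x-x'|$ by one, and the other operations preserve it. The third case is the same with $|y-y'|$. So there are at most $k$ discrepancies, and none of them increases the size.

Consider a stretch without discrepancies, and delete its failed operations. By (K3), the letters written during the stretch and present at its end are the same in both runs. The run of colour 1 shows that at most $C$ of them are in $A_2$. The other run shows that at most $C$ are in $A_1$. So the size grows by at most $2C$ in each of at most $k+1$ stretches. ∎

**Step 1: every $t\in T$ has $\delta(t)\le0$.** Otherwise, iterate $t$ on two reachable configurations of different colours and of sizes at least $H+3N$. They stay large and their sizes tend to infinity. One of $d_x(t),d_y(t)$ is positive. By Lemma A.1, after $N$ applications the corresponding coordinate is at least $N$ at the start of every key, in both runs. From then on, the second or third case of Lemma A.2 bounds the growth, a contradiction.

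It follows that a transient key can increase the size only if it starts with $x<N$.

**Step 2: some $R\in T$ has $\delta(R)=0$ and $d_x(R)>0$.** Otherwise, $d_x(t)+N\delta(t)\le0$ for every $t\in T$. Thus $\Phi(c)=x+N|c|$ does not increase under a key that runs without failure.

Put $E=2C(N+1)$ and take $M\ge H+N(E+N)+4N$. Consider a run of transient keys to a configuration of colour 1 and size greater than $M+E$. Among the configurations between keys, let $c_0$ be the last of size at most $M$. Let $c_1,\dots,c_r$ be the following ones, up to the first of size greater than $M+E$. Write $(x_j,y_j)$ for the shape of $c_j$.

We have $|c_0|>M-N$. Hence the run stays large from $c_0$ on, and $c_0$ has colour 1. Also $x_0<N$, since the next key increases the size.

We claim that, for $j<r$,
$$\Phi(c_j)\le2N+N(M+E)\qquad\text{and}\qquad y_j\ge N.$$
The first inequality implies the second. Indeed, $|c_j|>M-N$ gives $x_j\le2N+N(E+N)$, and the choice of $M$ then gives $y_j\ge N$. The first inequality holds for $j=0$. Assume it for $j$, with $j+1<r$. If $x_j<N$, then $x_{j+1}<2N$ and $|c_{j+1}|\le M+E$, which suffices. If $x_j\ge N$, nothing fails and $\Phi$ does not increase. This proves the claim. So no $▶$ fails between $c_0$ and $c_r$.

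Repeating the choice of $c_0$ for colour 2, with a larger $M$, gives a reachable $c'$ of colour 2 with $x'<N$ and $|c'|\ge H+(r+1)N$. The $r$ keys leading from $c_0$ to $c_r$ keep $c'$ large, and no $▶$ fails in that run either. Lemma A.2 gives $|c_r|-|c_0|\le E$, a contradiction.

**Step 3: uniform growth.** We show that there is $H'\ge H+3N$ with the following property. For every $M>H'$, some $\tau_M\in T^*$ keeps every configuration of size at least $H'$ large, and brings it to size at least $M$.

There are finitely many reachable configurations of size at most $H+2N$. Fix a sequence of keys producing each of them. Let $\ell$ bound the numbers of operations in these sequences, and put $H'=H+3N+\ell$.

Given $M$, take a run to a size at least $M$. Let $c_0$ be its last configuration between keys of size at most $H+2N$. The run stays large from $c_0$ on. Replace the part before $c_0$ by the fixed sequence, and call the result $\tau_M$. Now apply $\tau_M$ to a configuration of size at least $H'$. The fixed part is too short to bring the size below $H$. Afterwards, by monotonicity, the size is always at least what it is in the run from $\langle\varepsilon|\varepsilon\rangle$. This proves the property.

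**Step 4: counting alternations.** Let $e=e_R$, and call a configuration *parked* if $x\ge N$ and $y=e$. We have $\delta(R)=0$ and $d_y(R)<0$. By Lemma A.1, $R$ preserves parked shapes, and iterating $R$ parks every configuration of size at least $3N$. Parking never decreases the size, and preserves it if $x\ge N$ at the start.

Let $Z_i$ be the set of sizes $n\ge H'$ of reachable parked configurations of colour $i$. Both sets are infinite. They are also disjoint. Indeed, two parked configurations of size $n$ have the same shape, and applying $\tau_M$ with $M>n+2C$ would contradict Lemma A.2.

Choose $M$ such that $[H',M)$ meets both $Z_1$ and $Z_2$. For $n\ge H'$, let $f(n)$ be the size obtained from the shape $(n-e,e)$ by applying $\tau_M$ and then parking. This function has the following properties.

- It is nondecreasing, by monotonicity, since two configurations can be parked with the same power of $R$.
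- It satisfies $f(n)\ge M$.
- It maps each $Z_i$ into itself, since the runs stay large.
- It satisfies $f(n)\le n$ for large $n$, by Step 1, since then no backspace fails.

Fix $n$ with $f(n)\le n$. Then $f$ maps $[H',n]$ into $[M,n]$. Take a longest increasing sequence in $[H',n]$ that alternates between $Z_1$ and $Z_2$. Its image under $f$ is nondecreasing and alternating, hence strictly increasing, and lies in $[M,n]$. We can extend the image on the left by an element of $[H',M)$ of the appropriate colour. This contradicts maximality and proves the theorem. ∎

## B Proofs of properties of keys

### Proof of Lemma 5.1

The printed word begins with $0^i1$, so $i=i'$. We compare it with $B_i$ from the position of the first hole, where $B_i$ has $10^j1$.

- If the stack is empty, the printed word continues with $10^{j+1}1$ or with $11$.
- If the stack begins with $0$, it continues with $0$.
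- If the stack begins with $\mu(X_l)$ and $l\ne j$, it continues with the first $\min(j,l)+2$ letters of $10^l1$.

Each case gives a mismatch. So the stack begins with $\mu(X_j)$, which fills the holes exactly. ∎

### Proof of Lemma 5.2

Give the symbols $X\in\Gamma$ distinct *labels* $\lambda_X=00\,1^{i_X}01$, with $i_X\ge1$ and $|\lambda_X|$ divisible by $g$. Let $M$ be a positive multiple of $g$ that is at least $|\alpha|\cdot\max_X(g+|\lambda_X|)$ for every left side $\alpha$ of a rule. Set
$$h(X)=1^g\,\lambda_X\,(01)^{M\omega(X)},$$
and call the last factor the *padding*.

In a word $h(z)$, the factor $00$ occurs only at the start of a label. So every occurrence of $\lambda_X$ is the label of a block $h(X)$. In particular, $h$ is injective.

**The key $\iota$.** Let $\iota=◀\,1^g\lambda_S\,▶\,(01)^{M\omega(S)}$. From the empty configuration both arrows fail, and the result is $\langle h(S)|\varepsilon\rangle$. From any other configuration, the right part is non-empty after $◀$. So $▶$ passes over some letter $a$, and the text contains $\lambda_S\,a\,0$. In $h(\Gamma^*)$, however, every label is followed by $01$.

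**The key $\kappa_{\alpha,\beta}$.** Write $h(\alpha)=1^g\alpha'$ and $h(\beta)=1^g\beta'$. At most $M$ letters of $h(\alpha)$ lie outside its paddings. Hence $\alpha'$ is a subword of $(01)^{M\omega(\alpha)+M}$. As $\omega(\alpha)<\omega(\beta)$, it is a subword of the concatenated paddings of $h(\beta)$. Choose such an occurrence, and let $\kappa_{\alpha,\beta}$ be $\beta'$ with each chosen letter replaced by $▶$. By construction,
$$\langle h(u)1^g\,|\,\alpha'h(v)\rangle\cdot\kappa_{\alpha,\beta}=\langle h(u\beta)\,|\,h(v)\rangle.$$

Conversely, apply the key to any $\langle x|y\rangle$. The result is $\langle xw|y'\rangle$, where $w$ is the key with its successful arrows replaced by successive letters of $y$ and its failed arrows removed. Suppose that $xwy'\in h(\Gamma^*)$.

The word $w$ contains the labels of all symbols of $\beta$, in order and without overlap, and it begins with the first of them. Each is the label of a block. Thus $x=h(u)1^g$ for some $u$, and $1^gwy'=h(z)$ for some $z$ having $\beta$ as a subword. In particular, $|wy'|\ge|\beta'|$.

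If an arrow had failed, we would have $y'=\varepsilon$ and $|w|<|\beta'|$. So none failed. The labels in $w$ are therefore spaced as in $h(\beta)$, and belong to consecutive blocks. It follows that $z=\beta v$ for some $v$, that $w=\beta'$, and that $y'=h(v)$. The arrows passed over the chosen occurrence of $\alpha'$, so $y=\alpha'h(v)$. ∎

## C Proofs of the characterisations

### Proof of Theorem 6.1

The encoded languages are regular by (K1). Those encoded by MK are closed under concatenation, since $\mathcal L(K)=K^+$.

Conversely, take an NFA for $L\subseteq\{a_1,\dots,a_k\}^+$ with states $1,\dots,m-1$. Put
$$\eta_q=(01)^q,\qquad\theta_q=(01)^{m-q}11,\qquad D=\eta_q\theta_q=(01)^m11.\tag{1}$$
The words $\theta_q$ form a prefix code, even without their last letters. Let $h(a_i)=0^{i+1}1D$. We use three kinds of keys:

- an *opening* key $0^{i+1}1\eta_q$ for each $a_i$-transition from an initial state to $q$;
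- a *middle* key $\theta_p0^{i+1}1\eta_q$ for each $a_i$-transition from $p$ to $q$;
- a *closing* key $\theta_q$ for each final state $q$.

Factorise $h(w)$ into keys from left to right. At the start of a block, only an opening key for the next letter fits. After $\eta_q$, only a middle key from $q$ for the next letter, or the closing key of $q$, fits. So the factorisations correspond to sequences of accepting runs whose labels concatenate to $w$. These keys therefore form an MK keyboard encoding $L^+$. Making the closing keys final and the others transient gives an EK keyboard encoding $L$.

For BK, put a backspace in front of each opening key. Only the last letter of a key can ever be erased. If all its other letters agree with $h(w)$, so does the last one. By induction, along a run ending in $h(w)$, the text after each key is a prefix of $h(w)$ ending in $1$. A later opening key would turn this $1$ into a permanent $0$. So only the first key is an opening key, and the keyboard encodes $L$. ∎

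### Proof of Theorem 6.2

The encoded languages are context-free by (K2). Conversely, take a grammar in Greibach normal form for the mirror of $L$, with nonterminals $X_1,\dots,X_m$ and start symbol $X_1$. Let $K$ be the LK keyboard with keys

- $[B_{2i},\,\mu(\gamma)0]$ for each rule $X_1\to a_i\gamma$;
- $[B_{2i+1,j},\,\mu(\gamma)]$ for each rule $X_j\to a_i\gamma$.

Put $h(a_i)=B_{2i}0$. For $w=a_{i_1}\cdots a_{i_n}$ we have
$$h(w)=B_{2i_1}B_{2i_2+1}\cdots B_{2i_n+1}\,0.$$
A leftmost derivation of $w$ gives a run that prints these blocks and ends with stack $0$. Its text is the mirror of $h(w)$.

Now consider any run with that text. Its output is always a prefix of $h(w)$. The parity of the block indices forces the first key to be of the first kind and all later keys to be of the second. By Lemma 5.1 and induction, after $r\le n$ keys the output consists of the first $r$ blocks, and the stack is $\mu(\gamma)0$ with $X_1\Rightarrow^*a_{i_1}\cdots a_{i_r}\gamma$. There is no room in $h(w)$ for an $(n+1)$-th key.

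At the end, the stack is the rest of $h(w)$, which begins with $0$. Hence $\gamma=\varepsilon$ and $r=n$, so the grammar generates $w$. Thus $K$ encodes $L$ through the morphism $a\mapsto\widetilde{h(a)}$. ∎

### Proof of Lemma 6.3

Number the states $1,\dots,g-1$ and apply Lemma 5.2. Take the keys
$$◀^g,\qquad ▶^g,\qquad \iota\,◀^{g-q_0},\qquad ▶^{g-p}\,\kappa_{\alpha,\beta}\,◀^{g-q}\quad\text{for each rule }(p,\alpha,\beta,q).$$
Represent $(q,z)$ by the text $h(z)$ with a cursor position congruent to $q$ modulo $g$. The third key produces $(q_0,S)$. To rewrite $(p,u\alpha v)$, move to position $|h(u)|+p$ with the silent keys and press the key of the rule. So $h(z)$ can be typed whenever $z$ is derivable.

Conversely, consider a run ending in $h(z)$ with $z\ne\varepsilon$. Applying Lemma 5.2 backwards shows that all its texts between keys are in $h(\Gamma^*)$. It also shows that the third key is the first non-silent key, and is never used again.

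When the key of a rule $(p,\alpha,\beta,q)$ is used, its factor $\kappa_{\alpha,\beta}$ starts at position $|h(u)|+g$ in a text $h(u\alpha v)$. This is not the right edge, so the preceding arrows did not fail. The key thus started at residue $p$. It ends at residue $q$, with text $h(u\beta v)$.

All text lengths are multiples of $g$. So a sequence of silent keys either preserves the residue or turns it into $0$, which is not a state. Consecutive rules therefore have matching states, and they form a derivation of $z$. ∎

### Proof of Theorem 6.4

**1 implies 3.** Apply the preceding construction to a one-state grammar, and add the keys $◀$ and $▶$. Lemma 5.2 still shows that the texts follow a derivation, and there are no states to match.

**1 implies 2.** We order the steps of a derivation as in the two-pushdown description of these languages [4]. Write step $i$ as $u_i\alpha_iv_i\Rightarrow u_i\beta_iv_i$. Among the derivations of a given word with a given number of steps, choose one with $(|v_1|,|v_2|,\dots)$ lexicographically least. Then
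$$|u_{i+1}|<|u_i\beta_i|.\tag{2}$$
Otherwise step $i+1$ takes place inside $v_i$, and exchanging the two steps gives a smaller sequence.

Choose $d\ge2$ greater than the length of every right side. Form a new grammar with symbols $X$ of weight $d\omega(X)$ and copies $\bar X$ of weight $d\omega(X)-1$. Its start symbol is $\bar S$. Its rules are $\bar X\to X$ for each $X$, and $\alpha\to\bar\beta$ for each original rule. All of them increase the weight. Apply Lemma 5.2 with $g=2$, and take the keys
$$\iota,\qquad ▶^2\kappa_{\alpha,\bar\beta},\qquad ◀^{|h(\bar X)|}\,▶^2\,\kappa_{\bar X,X}\,◀^{|h(X)|}.$$
None is silent. The last two kinds perform the moves
$$\langle h(\bar u)|h(\alpha v)\rangle\mapsto\langle h(\bar u\bar\beta)|h(v)\rangle,\qquad\langle h(\bar u\bar X)|h(v)\rangle\mapsto\langle h(\bar u)|h(Xv)\rangle.$$
By (2), these moves simulate the chosen derivation of a word $w\in L$. Moving to the left edge at the end gives $h(w)$.

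Conversely, Lemma 5.2 turns a run ending in $h(w)$ into a derivation in the new grammar. Removing the bars shows that $w\in L$.

**2 or 3 implies 1.** By (F2), it suffices to show that $\mathcal L(K)\setminus\{\varepsilon\}$ is growing context-sensitive. Write configurations as ${\vdash}u\bullet v{\dashv}$, and let $N=\|K\|+1$. The action of a key is described by finitely many rules $x\bullet y\to x'\bullet y'$, where
$$x\in A^N\cup{\vdash}A^{<N},\qquad y\in A^N\cup A^{<N}{\dashv}.$$
These rules increase the length if the key is not silent.

In case 2, these rules and $S\to{\vdash}\bullet{\dashv}$ generate the reachable configurations. In case 3, the cursor can be placed anywhere between two keys. We may then discard the silent keys and delete $\bullet$ from all rules. In both cases we conclude by erasing the markers, using (F2). ∎

### Proof of Theorem 6.5

**Lower bound.** Let $L\subseteq\Sigma^+$ be in $\mathrm{NTIME}(n)$. By (F3), $L=f(L_1\cap L_2\cap L_3)$, where $f$ is letter-to-letter and the $L_i\subseteq\Delta^+$ are context-free. We build a controlled growing grammar for
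$$L'=\{a_1^3\cdots a_n^3\mid a_1\cdots a_n\in L\}.$$

A *cell* is a symbol carrying a region number in $\{1,2,3\}$, a letter of $\Delta$, a flag *first*, a flag *read*, and an output that is blank or in $\Sigma$. The grammar works in three phases.

1. In state $q_0$, a context-free grammar in Chomsky normal form generates the words $z_1z_2z_3$ with $z_i\in L_i$. The word $z_i$ is written in cells of region $i$, with its first cell flagged. All cells are unread and have blank outputs.
2. For each $b\in\Delta$, a *round* of six steps leads from $q_0$ or $q_1$ to $q_1$, through private states. For $i=1,2,3$, step $i$ marks as read an unread cell of region $i$ carrying $b$. That cell must be first, or have a read cell of the same region as its left neighbour. Each of the last three steps gives output $f(b)$ to a blank cell. That cell must be first in region 1, or have a left neighbour with non-blank output.
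3. Rules from $q_1$ or $q_2$ to $q_2$ replace a read cell having output $a$ by the terminal $a$.

Each rule rewrites one symbol or two adjacent symbols. Give weight 1 to the nonterminals of phase 1 and weight 5 to the terminals. Give a cell weight 2, plus one if it is read, plus one if its output is not blank. Every rule increases the weight.

If a terminal word is reached, then phase 1 was completed, and every cell was read and given an output in phase 2. After rounds for $b_1,\dots,b_n$, the read cells of each region form a prefix of that region spelling $b_1\cdots b_n$. The outputs form a prefix of the whole word spelling $f(b_1)^3\cdots f(b_n)^3$. Hence $z_1=z_2=z_3=b_1\cdots b_n$, and the terminal word is in $L'$. Conversely, every word of $L'$ is obtained in this way.

By Lemma 6.3, an AK keyboard encodes $L'$. Composing its morphism with $a\mapsto a^3$ shows that it encodes $L$. Taking for $L$ the hardest language of (F3) gives a single keyboard for the whole class.

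**Upper bound.** Fix an EAK keyboard. A run producing a word of length $n$ has at most $n$ non-silent transient keys and one final key. Guess these keys and the positions at which they are pressed. Storing the text in a balanced tree, we can perform them and compare the result with the input in $O(n\log n)$ random access steps.

It remains to check that silent transient keys can move the cursor between the guessed positions. A two-way NFA checks this on a unary word with two marked positions. The property is therefore regular. So it depends only on the order of the marks and on the three gap lengths, up to a fixed threshold and modulo a fixed period. Each check takes polylogarithmic time.

We conclude by (F4), since a fixed morphism increases lengths only linearly. ∎

## D Proofs of the comparisons

### Proof of Corollary 7.1

Every recursively enumerable language is a morphic image of an intersection of two context-free languages [10]. That intersection is in $\mathrm{NTIME}(n)$ by (F3). By Theorem 6.5 it is, up to the empty word, an inverse morphic image of an AK language. So a family that contains AK and has the two closure properties contains an undecidable language. ∎

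### Proof of Corollary 7.2

Let $A_1$ be the alphabet of the first language, and let $A_2$ contain all other letters. On the union, both counts are unbounded and their minimum is zero. Theorem 4.1 excludes this. ∎

## E Proofs of the complexity results

### Proof of Theorem 8.1

The language is in NP by Theorem 6.5. For hardness, take an instance $u_1,\dots,u_k$ of (F5). We may assume that it contains equally many $a$'s and $b$'s.

Build an ordered tree whose root is labelled $a$ and has a single child, labelled $b$. Below this child, hang $k$ paths labelled $u_1,\dots,u_k$. The *code* of a tree with root label $\ell$ is $\ell\ell$, followed by the codes of its subtrees, followed by $cc$. We show that the code of our tree can be typed if and only if the instance is positive.

Given an interleaving in $(ab)^*$, create the root, its child, and then the other nodes in the order of the interleaving. Each node requires inserting $aacc$ or $bbcc$ at an even position. The cursor is at an even position initially and after each $b$-node, so we can move to the insertion point and press $aacc◀$. This leaves the cursor at an odd position. We can then move one place past the next insertion point and press $◀bbcc$.

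Conversely, each non-silent key inserts a factor $aacc$ or $bbcc$. In the code of a tree, such a factor starts at an even position and is the code of a leaf. Reading the run backwards, we see that it creates the nodes one at a time, parents first.

A $b$-node is not the root, so it is inserted at a positive even position. Its key was therefore pressed at an odd position. All texts have even length, so silent keys keep an even position even. Hence the previous non-silent key created an $a$-node. In the order of creation, every $b$ thus immediately follows an $a$. Since the two counts are equal, this order spells a word of $(ab)^*$. Removing its first two letters gives the required interleaving. ∎

### Proof of Theorem 8.2, part 1

**MK and EK.** Let $U$ be the set of words with no non-empty prefix in $T$. If $T^*F=A^*$, then $U\subseteq F$. The converse follows by induction on length. The set $U$ is prefix-closed, so we can enumerate it by extending words one letter at a time. We stop when $U$ is exhausted or a word outside $F$ appears. This happens after at most $|F|+1$ words.

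**BK.** Let $N=\|K\|$, and put the keys in the form given by (K1). We claim that $K$ is universal if and only if
$$\varepsilon\in\mathcal L(K)\quad\text{and}\quad\mathcal L(K)\cap aA^j\ne\emptyset\ \text{ for all }a\in A,\ 0\le j\le N.$$
This condition is necessary, and (K1) lets us test it in polynomial time.

A key in which a backspace fails erases the whole text. As observed in [9], the keys before it can then be dropped. So every $x\in\mathcal L(K)$ is typed by a sequence equivalent to ${\leftarrow}^rx$ with $r\le N$.

Assume the condition. We show by induction on $|w|\ge1$ that $\mathcal L(K)$ meets $wA^j$ for all $j\le N$. The case $|w|=1$ is the hypothesis. For $wa$, choose $ax\in\mathcal L(K)$ with $|x|=j$, typed by a sequence equivalent to ${\leftarrow}^rax$ with $r\le N$. By induction we can first type some $wy$ with $|y|=r$. The sequence then produces $wax$. Taking $j=0$ proves universality. ∎

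### Proof of Theorem 8.2, part 2

The upper bound follows from (K1). For hardness, assume $0,1\in A$ and take an NFA $\mathcal N$ over $A$. Add an initial, non-final state $s$ whose only transitions are loops on all letters. Number the states $1,\dots,m-1$, and use the words $\eta_q,\theta_q,D$ of (1). Define
$$e(a_1\cdots a_n)=1\,Da_1\,Da_2\cdots Da_n\,D.$$
Let $Y$ be the set of words $xa$ such that $x$ is a proper prefix of $D$, $a\in A$, and $xa$ is not a prefix of $D$.

In the following list, $\pi$ ranges over $\{1\}\cup\theta_sA$, $x$ over the proper prefixes of $D$, $y$ over $Y$, $z$ over $A\cup A^2$, and $\ell$ over $A\setminus\{1\}$.

- The transient keys are $1\eta_q$ for initial $q$, $\theta_pa\eta_q$ for each $a$-transition from $p$ to $q$, $\pi yz$, and ${\leftarrow}\ell z$.
- The final keys are $\theta_q$ for final $q$, $\varepsilon$, $\pi x$, $\pi y$, and ${\leftarrow}\ell$.

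This keyboard $K$ has polynomial size.

**If $\mathcal N$ is universal, so is $K$.** Call *exit* a letter $\ell\ne1$ or a word of $1(DA)^*Y$. For an exit $u$, there is $k\in\{0,1\}$ such that ${\leftarrow}^ku$ is equivalent to a sequence in $T^*F$, and every ${\leftarrow}^kuz$ is equivalent to a sequence in $T^*$. For a letter, take $k=1$. For the other exits, take $k=0$ and use the loops on $s$.

We show by induction on $|w|$ that ${\leftarrow}^kw$ is equivalent to a sequence in $T^*F$ for some $k\in\{0,1\}$. This holds for $\varepsilon$ and for exits.

Suppose that $w=uaw'$, with $u$ an exit and $a\in A$. Let $k'$ be the value given by induction for $w'$. Use the sequence for $u$ with $z=a0^{k'}$, followed by the sequence for $w'$.

Every remaining word is in $1(DA)^*x$ for a proper prefix $x$ of $D$, or equals $e(v)$ for some $v$. In the first case, use the loops on $s$ and a final key $\pi x$. In the second, use an accepting run on $v$.

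**If $e(v)\in\mathcal L(K)$, then $\mathcal N$ accepts $v$.** Every key erases at most one letter, and every transient key then writes at least two. So all letters written are permanent, except possibly the last letter of a transient key.

The first key must be some $1\eta_q$, since any other gives a permanent mismatch with $e(v)$ or stops too early. Suppose that the text is a prefix $1Da_1\cdots Da_i\eta_q$ of $e(v)$, where $q$ is reachable by reading $a_1\cdots a_i$. The text ends in $1$. The target continues with $\theta_q$, which begins with $0$.

A key starting with ${\leftarrow}\ell$ or with $1$ gives a permanent mismatch, and the final key $\varepsilon$ stops too early. So the next key starts with some $\theta_p$, and $p=q$ because these words form a prefix code. The keys $\pi y$ and $\pi yz$ permanently disagree with the target, and the keys $\pi x$ do not end at the end of a copy of $D$.

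Hence the next key either follows a transition on the next letter of $v$, which preserves our assumption, or is the final key $\theta_q$. In the latter case all of $v$ has been read and $q$ is final. So $\mathcal N$ is universal whenever $K$ is. ∎

### Proof of Theorem 8.2, part 3

Assume $0,1\in A$. Given a context-free language $L\subseteq\Sigma^+$, with $\Sigma=\{a_1,\dots,a_k\}$, we build an LK keyboard that is universal if and only if $L=\Sigma^+$. This suffices by (F1).

Introduce marked copies $a',a''$ of the letters, and put
$$L'=\{wa'\mid wa\in L\}\cup\{wa''\mid wa\in\Sigma^+\}.$$
Take a grammar in Greibach normal form for $L'$, with nonterminals $X_1,\dots,X_m$ and start symbol $X_1$.

Let $\mathcal B=\{B_1,\dots,B_k\}$. Let $P$ be the set of all prefixes of these blocks, including the blocks themselves, and let
$$Y=\{xa\mid x\in P\setminus\mathcal B,\ a\in A,\ xa\notin P\}.$$
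Then $\mathcal B\cup Y$ is a prefix code, $1\in Y$, and
$$A^*=(\mathcal B^*Y)^*\,\mathcal B^*P.\tag{3}$$
For a terminal $b$ equal to $a_i$, $a_i'$ or $a_i''$, put $i(b)=i$. Let $Y_b$ be $\{\varepsilon\}$, $\{1\}$ or $Y\setminus\{1\}$, respectively. The keys are of four types:

1. $[\varepsilon,x]$ for $x\in P$;
2. $[y,\varepsilon]$ for $y\in Y$;
3. $[B_{i(b),j}\,y,\ \mu(\gamma)]$ for each rule $X_j\to b\gamma$ and each $y\in Y_b$;
4. $[B_{i(b)}\,y,\ \mu(\gamma)]$ for each rule $X_1\to b\gamma$ and each $y\in Y_b$.

**Suppose that $L=\Sigma^+$.** Every word of $\mathcal B^*Y$ can be printed by a run that starts and ends with an empty stack. For a word of $Y$, use type 2. Otherwise, follow a leftmost derivation of the corresponding word of $L'$, with one key of type 4 and then keys of type 3. Every word of $\mathcal B^*P$ can be put on the stack by keys of type 1, last factor first. By (3), the mirror of every word can be typed, so the keyboard is universal.

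**Suppose that the keyboard is universal.** Let $a_{i_1}\cdots a_{i_n}\in\Sigma^+$, and consider a run that types the mirror of
$$W=B_{i_1}\cdots B_{i_n}1.$$
The output is always a prefix of $W$. We claim that, between keys, the output is $W$ or some $B_{i_1}\cdots B_{i_r}$, and that the stack is a concatenation of *pieces*. Each piece is a word $\mu(X_j)$, or a non-empty word of $P$ pushed by a key of type 1.

Type 1 preserves the claim. A key of type 3 or 4 starts by printing $0$, so it can only be used while blocks remain. For type 3, Lemma 5.1 applies, because non-empty words of $P$ begin with $0$. It shows that the key pops exactly one piece $\mu(X_j)$ and prints the next block. Type 4 also prints the next block. Finally, since $\mathcal B\cup Y$ is a prefix code, a word $y\in Y$ can only be printed just after the last block, and then $y=1$. This proves the claim.

At the end, the stack is a suffix of $W$, and $W$ ends in $1111$. A piece $\mu(X_j)$ ends in $01$. A piece from $P$ begins with $0$ and does not contain $1111$. Neither can be a suffix of $W$, so the stack ends empty.

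Each key of type 4 applies a rule to a fresh copy of $X_1$, and each key of type 3 applies a rule to a nonterminal created earlier. As the stack ends empty, these keys build complete derivation trees, one for each key of type 4. Every such tree has a marked terminal. Only the key printing the last block can produce one, and the mark is a single prime because $y=1$.

There is therefore exactly one tree, and the keys follow a leftmost derivation of $a_{i_1}\cdots a_{i_{n-1}}a_{i_n}'$. Hence $a_{i_1}\cdots a_{i_n}\in L$, and $L=\Sigma^+$. ∎
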